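\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\gl{\mathfrak{gl}}
\def\PP{\mathfrak P}
\def\bS{\mathbb S}
\def\Wr{\operatorname{Wr}}
\def\sgn{\operatorname{sgn}}

\title{Duality for Bethe Vectors of the Trigonometric\\ Gaudin Model and the XXX-Type Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uvarov [\textit{SIGMA} \textbf{18} (2022), 081] assigned a space of quasi-exponentials $W$ to a space of quasi-polynomials $V$. For generic parameters, and for data made of one-row and one-column partitions, he showed that the trigonometric Gaudin Bethe vector of $V$ is proportional to the XXX Bethe vector of $W$. We compute the coefficient, which is an explicit product of linear factors and their inverses. We prove the resulting identity for all admissible $V$ and $W$, with no genericity assumption and with arbitrary partitions. We also prove that the normalized Bethe vectors on its two sides are nonzero.
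\end{abstract}

\section{Introduction}

{\bf 1.1.}~The exterior algebra $\PP_{kn}$ with generators $\xi_{ai}$, $a=1,\dots,k$, $i=1,\dots,n$, is the space of states of two integrable models: the trigonometric Gaudin model for $\gl_k$ and the XXX-type spin chain for $\gl_n$. Both depend on parameters $z_1,\dots,z_k$ and $\alpha_1,\dots,\alpha_n$. An admissible space of quasi-polynomials $V$ gives a Bethe vector $v_V$ of the first model. An admissible space of quasi-exponentials $W$ gives a Bethe vector $v_W$ of the second.

Uvarov \cite{U} constructed a map $V\mapsto W=\mathfrak T_1(\mathfrak T_3(V))$ from the bispectral duality $\mathfrak T_3$ of \cite{MTV3} and a quotient of difference operators. It is defined for spaces whose local data are arbitrary partitions. His main theorem \cite[Theorems 6.12 and 6.17]{U} concerns one-row and one-column partitions. It says that the eigenvalues of the Gaudin Hamiltonians on $v_V$ are opposite to the eigenvalues of the dynamical Hamiltonians on $v_W$. Hence the two vectors, which are assumed there to be nonzero, are proportional for generic parameters. This argument does not give the coefficient, and it does not apply where the Hamiltonians have a multiple joint eigenvalue.

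\medskip
{\bf 1.2.}~Suppose that the two vectors have degree $l_a$ in $\xi_{a1},\dots,\xi_{an}$ and degree $m_i$ in $\xi_{1i},\dots,\xi_{ki}$. Put $\zeta_a=z_a+l_a$, and let $s$ and $t$ be the tuples of Bethe roots of $V$ and $W$. We prove that
\begin{equation}\label{intro}
\frac{v_W}{\Psi(t)}=\prod_{i<j}(\alpha_j-\alpha_i)^{\max(m_j-m_i,0)}
\prod_{a<b}\ \prod_{r=1}^{l_b-l_a-1}\frac{\zeta_b-\zeta_a}{\zeta_b-\zeta_a-r}\cdot\frac{v_V}{\Phi(s)}\ \ne\ 0 .
\end{equation}
Here $\Phi$ and $\Psi$ are the explicit products \eqref{Phi} and \eqref{Psi}, and the quotient on the left is regular at every admissible $t$. If $l$ and $m$ are nonincreasing, the identity reads $v_W/\Psi(t)=v_V/\Phi(s)$.

Formula \eqref{intro} holds for all parameters allowed in \cite{U}. It also holds when some $\alpha_i$ coincide and some $z_a$ differ by integers, under the ordering conditions (A) and (B) below. These degenerate cases cover the map $\mathfrak T_1\circ\mathfrak T_3$ for arbitrary partitions. We keep the assumption of admissibility, under which the Bethe vectors are defined in \cite{U}, and make no claim about non-admissible spaces.

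\medskip
{\bf 1.3.}~To find the coefficient, we evaluate both vectors on a linear functional $\omega$ whose values on monomials are products of Vandermonde determinants. For the Gaudin vector and nonincreasing $l$, the value is a free fermion correlator. We reach other $l$ by transposing rows and splitting columns. For the XXX vector, we conjugate the twist to a bidiagonal matrix, after which $\omega$ becomes a highest weight coefficient. The exact identity survives degeneration of the parameters, so it suffices to prove it generically and to show that dual pairs of solutions can be deformed.

\medskip
{\bf 1.4.}~The closest earlier result is that of \cite{U}, which we use for generic parameters. For commuting variables, the correspondence of Bethe vectors was studied in \cite{MTV2,MTV3}, and Feigin, Rybnikov and Uvarov \cite{FRU} recently proved that the trigonometric Gaudin and XXX Bethe algebras coincide. The duality of rational Gaudin Bethe algebras on $\PP_{kn}$ is proved in \cite{TU}. An equality of algebras identifies eigenspaces, but it does not normalize Bethe vectors or show that they are nonzero. For the rational Gaudin model, nonvanishing at isolated critical points is known, see \cite{V}.

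Several ingredients have precedents. The functional $\omega$ is a version of the level one conformal block, cf.\ \cite{RV}, and Lemma~\ref{offshell} is an instance of the known relation between correlators of currents and weight functions, see \cite{BM}. The transposition of rows is the reproduction procedure of \cite{MV}. Its effect on a rank one Bethe vector is close to the comparison of a Richardson--Gaudin state with its dual state in \cite{CVD}. Bethe vectors of twisted $\gl_2$ monodromy matrices were computed in \cite{BS}, and a similar conjugation of the twist is used for separation of variables in \cite{RyV}.

\medskip
{\bf 1.5.~Summary of the results.}
\begin{enumerate}\itemsep=0pt
\item We give product formulas for the values of $\omega$ on the Gaudin and XXX Bethe vectors (Propositions~\ref{Gvalue} and~\ref{Xvalue}).
\item We show that the normalized XXX Bethe vector of an admissible solution is nonzero. This includes twists with repeated eigenvalues, under condition (B) (Proposition~\ref{Xvalue}).
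\item We prove \eqref{intro} (Theorem~\ref{main}) and deduce the duality of Bethe vectors for spaces with arbitrary data (Corollary~\ref{spaces}).
\end{enumerate}

{\bf 1.6.~Plan of the paper.}
Section~\ref{s2} defines the two Bethe vectors. We evaluate $\omega$ on them in Sections~\ref{s3} and~\ref{s4}, and prove the duality in Section~\ref{s5}. Appendix~\ref{app} contains an identity for $\mathfrak{sl}_2$.

\section{Bethe vectors}\label{s2}

\subsection{Polynomials in anticommuting variables}

Let $\partial_{ai}$ be the left derivations of $\PP_{kn}$. The operators $e^{(i)}_{ab}=\xi_{ai}\partial_{bi}$ define an action of $\gl_k$ on the $i$-th column of variables, and $E^{(a)}_{ij}=\xi_{ai}\partial_{aj}$ define an action of $\gl_n$ on the $a$-th row. Put $e_{ab}=\sum_ie^{(i)}_{ab}$ and $E_{ij}=\sum_aE^{(a)}_{ij}$.

Fix $l\in\Z_{\ge0}^k$ and $m\in\Z_{\ge0}^n$. Let $\PP[l,m]$ be the span of monomials of degree $l_a$ in row $a$ and $m_i$ in column $i$. We assume throughout that it is nonzero. Set
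\[
l'_i=\#\{a\mid l_a\ge i\},\quad m'_a=\#\{i\mid m_i\ge a\},\quad
\bar l_a=\sum_{b>a}(l_b-m'_b),\quad \bar m_i=\sum_{j>i}(m_j-l'_j).
\]
Monomials are written in the lexicographic order of $(a,i)$. Let $v_G$ be the product of all $\xi_{ai}$ with $a\le m_i$, and let $v_X$ be the product of all $\xi_{ai}$ with $i\le l_a$.

Let $z\in\C^k$, $\alpha\in(\C^*)^n$, and $\zeta_a=z_a+l_a$. We will use two conditions.
\begin{itemize}\itemsep=0pt
\item[(A)] If $a<b$ and $z_a-z_b\in\Z$, then $z_a-z_b>0$ and $\zeta_a-\zeta_b>0$.
\item[(B)] If $i<j$ and $\alpha_i=\alpha_j$, then $m_i\ge m_j$.
\end{itemize}
Both are vacuous in \cite[Section 6]{U}, where the $z_a$ are distinct modulo $\Z$ and the $\alpha_i$ are distinct. Under (A), the number
\begin{equation}\label{C}
C=\prod_{a<b}\ \prod_{r=1}^{l_b-l_a-1}\Big(1-\frac r{\zeta_b-\zeta_a}\Big)
\end{equation}
is finite and nonzero. Here and below, empty products equal $1$. Define a linear functional $\omega$ on $\PP_{kn}$ by
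\begin{equation}\label{omega}
\omega\Big(\prod_{a=1}^k\prod_{i\in I_a}\xi_{ai}\Big)=\prod_{a=1}^k\ \prod_{i,j\in I_a,\ i<j}(\alpha_j-\alpha_i).
\end{equation}

\subsection{Bethe vectors for trigonometric Gaudin model}

Let $s=(s^{(a)}_p)$, $a=1,\dots,k-1$, $p=1,\dots,\bar l_a$. We call $a$ the color of $s_p^{(a)}$. Put $y_0=y_k=1$ and
\[
y_a=\prod_p(x-s^{(a)}_p),\quad P_a=\prod_{i:\,m_i=a}(x-\alpha_i),\quad
Q_a=y_{a-1}y_{a+1}P_a,\quad g_a=x^{z_a}\frac{y_{a-1}}{y_a}P_a\cdots P_k .
\]
The tuple $s$ is \emph{admissible} if its coordinates differ from $0,\alpha_1,\dots,\alpha_n$, and coordinates of equal or adjacent colors are distinct. The Gaudin Bethe ansatz equations are
\begin{equation}\label{GBAE}
\frac{y_a''}{y_a'}=\frac{z_a-z_{a+1}-1}{x}+\frac{Q_a'}{Q_a}\qquad\text{at }x=s^{(a)}_p .
\end{equation}
Define
\begin{gather}
D_s=\Big(x\frac{d}{dx}-x\frac{g_1'}{g_1}\Big)\cdots\Big(x\frac{d}{dx}-x\frac{g_k'}{g_k}\Big),\notag\\
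\Phi(s)=\prod_{a=1}^{k-1}\prod_{p=1}^{\bar l_a}\frac{(-1)^{m'_{a+1}}\,y_a'(s^{(a)}_p)}{y_{a-1}(s^{(a)}_p)\,P_a(s^{(a)}_p)}.\label{Phi}
\end{gather}

We recall the standard weight function \cite{SV,FFR}. For strictly lower triangular $X_1,\dots,X_r\in\gl_k$ and $v\in\PP_{kn}$, put $\{\,|\,v\}=v$ and
\begin{align}\label{rec}
\{X_1(x_1)\cdots X_r(x_r)\,|\,v\}={}&\sum_{i=1}^n\frac{\{X_2(x_2)\cdots X_r(x_r)\,|\,X_1^{(i)}v\}}{x_1-\alpha_i}\notag\\
&+\sum_{j=2}^r\frac{\{X_2(x_2)\cdots[X_1,X_j](x_j)\cdots X_r(x_r)\,|\,v\}}{x_1-x_j}.
\end{align}
The result does not depend on the order of the \emph{currents} $X_j(x_j)$. With $f_a=e_{a+1,a}$, the Gaudin Bethe vector is
\[
v(s)=\Big\{\prod_{a,p}f_a(s^{(a)}_p)\,\Big|\,v_G\Big\}\in\PP[l,m].
\]
By \eqref{rec}, it is regular in $(s,\alpha)$ wherever $s$ is admissible.

\subsection{Bethe vectors for XXX-type spin chain}

Let $t=(t^{(i)}_p)$, $i=1,\dots,n-1$, $p=1,\dots,\bar m_i$. The XXX Bethe ansatz equations say that at $x=t^{(i)}_p$,
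\begin{multline}\label{XBAE}
\alpha_i\prod_{a:\,l_a=i}(x+\zeta_a)\prod_q(x-t^{(i-1)}_q+1)\prod_{q\ne p}(x-t^{(i)}_q-1)\prod_q(x-t^{(i+1)}_q)\\
=\alpha_{i+1}\prod_{a:\,l_a=i}(x+\zeta_a-1)\prod_q(x-t^{(i-1)}_q)\prod_{q\ne p}(x-t^{(i)}_q+1)\prod_q(x-t^{(i+1)}_q-1).
\end{multline}
The tuple $t$ is \emph{admissible} if coordinates of the same color are distinct and no factor in \eqref{XBAE} vanishes. Let $T$ be the shift $x\mapsto x+1$. Put $\eta_0=\eta_n=1$ and
\[
\eta_i=\prod_p(x-t^{(i)}_p-i),\qquad
\gamma_i=\alpha_i^x\,\frac{\eta_{i-1}}{\eta_i}\prod_{a:\,l_a\ge i}(x+\zeta_a-i),\qquad
S_t=(T-Y_1)\cdots(T-Y_n),
\]
where
\begin{equation}\label{Y}
Y_i(x)=\gamma_i(x+1)/\gamma_i(x)=\alpha_i\big(1+m_ix^{-1}+O(x^{-2})\big).
\end{equation}

The monodromy matrix is $L(x)=L_k(x)\cdots L_1(x)$, where
\[
L_a(x)_{ij}=\delta_{ij}+\frac{E^{(a)}_{ji}}{x+\zeta_a-1}.
\]
We have $L_{ij}(x)v_X=0$ for $i>j$, and $L_{ii}(x)v_X=\Lambda_i(x)v_X$ with $\Lambda_i=\prod_{l_a\ge i}\frac{x+\zeta_a}{x+\zeta_a-1}$. For a numerical $n\times n$ matrix $K$, define
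\begin{equation}\label{SK}
\bS^K=\sum_{\sigma\in S_n}\sgn\sigma\prod_{i=1}^n\Big(\delta_{i\sigma(i)}T-\big(KL(x-i+1)\big)_{i\sigma(i)}\Big),
\end{equation}
with $i$ increasing from left to right. Up to signs, the coefficients of $\bS^K$ are the transfer matrices with twist $K$, which are traces over the exterior powers of $\C^n$. Therefore $U\bS^KU^{-1}=\bS^{UKU^{-1}}$ for $U\in GL_n$. Write $A=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. An equality $\bS^Kw=S_tw$ is understood coefficientwise.

List the coordinates of $t$ as $t_1,\dots,t_M$ with colors $c_1\le\dots\le c_M$. In $(\C^n)^{\otimes M}$, let $L^{[p]}$ denote $L$ in the $p$-th factor and let $\mathsf P_{pq}$ be the flips. Put $R=\prod_{p<q}(t_q-t_p+\mathsf P_{pq})$, in the lexicographic order. Write $\mathbf c=(c_1,\dots,c_M)$ and $\mathbf c^+=(c_1+1,\dots,c_M+1)$. The XXX Bethe vector $\psi(t)$ of \cite{MTV1} is given by
\begin{gather}
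B(t)=\prod_{p<q}(t_q-t_p+\delta_{c_pc_q})^{-1}\,
\langle\mathbf c|L^{[1]}(t_1)\cdots L^{[M]}(t_M)R|\mathbf c^+\rangle\,v_X,\label{B}\\
\psi(t)=B(t)\prod_{p,a}(t_p+\zeta_a-1)\prod_{c_q=c_p+1}(t_q-t_p)\in\PP[l,m].\notag
\end{gather}

\begin{thm}[{\cite[Sections 5 and 6]{MTV1}}]\label{MTV}
The function $\psi(t)$ is a polynomial, symmetric in the coordinates of each color. If $t$ is an admissible solution of \eqref{XBAE}, then $\bS^A\psi(t)=S_t\psi(t)$.
\end{thm}

The theorem of \cite{MTV1} allows arbitrary highest weight modules as sites of the chain. So we may \emph{add a site} at a point $b\ne t_1,\dots,t_M$. This means multiplying $L$ on the left by the matrix $\big(\delta_{ij}+E_{ji}/(x-b)\big)$ acting in a Verma module of highest weight $\nu$, and tensoring $v_X$ with the highest vector. The two sides of \eqref{XBAE} are then multiplied by $x-b+\nu_i$ and $x-b+\nu_{i+1}$, and $Y_i$ is multiplied by $1+\nu_i/(x-i+1-b)$. The theorem remains true, except that $\psi$ may have simple poles at $t_p=b$.

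Finally, put
\begin{equation}\label{Psi}
\Psi(t)=\prod_{p=1}^M\Big(\alpha_{c_p}^{-1}\prod_{a:\,l_a>c_p}(t_p+\zeta_a)\prod_{a:\,l_a\le c_p}(t_p+\zeta_a-1)\Big)\prod_{c_q=c_p+1}(t_q-t_p).
\end{equation}
The \emph{normalized Bethe vector} is the rational function
\begin{equation}\label{u}
u(t)=\frac{\psi(t)}{\Psi(t)}=B(t)\prod_{p=1}^M\frac{\alpha_{c_p}}{\Lambda_{c_p+1}(t_p)}.
\end{equation}

\section{Vandermonde functional and Gaudin Bethe vectors}\label{s3}

Put $\Delta=\prod_{i<j}(\alpha_j-\alpha_i)^{\min(m_i,m_j)}$. This section proves the following formula.

\begin{prop}\label{Gvalue}
Assume {\rm(A)}, and let $\alpha_1,\dots,\alpha_n$ be distinct. For every admissible solution $s$ of \eqref{GBAE},
\[
\omega(v(s))=C\,\Delta\,\Phi(s).
\]
\end{prop}

\subsection{Deformation of solutions}

In the next lemma the $\alpha_i$ may coincide. Its first part is standard, cf.\ \cite{MV}.

\begin{lem}\label{kernel}
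Assume {\rm(A)}, and let $s$ be an admissible solution of \eqref{GBAE}.
\begin{enumerate}\itemsep=0pt
\item The kernel of $D_s$ has a basis $\varphi_a=x^{z_a}q_a(x)$, where $q_a$ are polynomials with $q_a(0)\ne0$, such that $\Wr(\varphi_a,\dots,\varphi_k)$ is a monomial times $g_a\cdots g_k$. Its exponents at $x_0\ne0$ are $k-a+\#\{i\mid\alpha_i=x_0,\ m_i\ge a\}$. If the $z_a$ are distinct modulo $\Z$, then $\deg q_a=l_a$.
\item The operator $D_s$ determines $y_1,\dots,y_{k-1}$, and $s$ is an isolated solution.
\item If $(z^\nu,\alpha^\nu)\to(z,\alpha)$, then for large $\nu$ there are admissible solutions $s^\nu$ with these parameters such that $s^\nu\to s$.
\end{enumerate}
\end{lem}

\begin{proof}
A local basis of the kernel is
\begin{equation}\label{iter}
\varphi_a=g_k\int\frac{g_{k-1}}{g_k}\int\cdots\int\frac{g_a}{g_{a+1}},
\end{equation}
with integration against $dx/x$. At $x_0=\alpha_i$, the function $g_k$ and all ratios $g_b/g_{b+1}$ are holomorphic, which gives the stated exponents.

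Let $x_0$ be a root of $y_b$. By \eqref{GBAE}, the function $g_b/(xg_{b+1})$ has no residue there. So the product of the $b$-th and $(b+1)$-st factors of $D_s$ has holomorphic solutions with nonvanishing Wronskian at $x_0$, and is regular at $x_0$. By admissibility, these pairs of factors are disjoint for different $b$ with $y_b(x_0)=0$. The other factors are regular at $x_0$, so $D_s$ is regular there.

At $0$, condition (A) allows termwise integration in \eqref{iter}, and gives $\varphi_a=x^{z_a}q_a$ with $q_a$ holomorphic and $q_a(0)\ne0$. By the above, $q_a$ is entire. It is a polynomial because $\infty$ is a regular singular point. The span of $\varphi_a,\dots,\varphi_k$ is the kernel of the product of the last $k-a+1$ factors. This gives its Wronskian, and shows that the degrees of its quasi-polynomials are $\zeta_a,\dots,\zeta_k$. Part 1 follows.

By (A), within each class modulo $\Z$ these are the lowest degrees occurring in $\ker D_s$. Hence $\ker D_s$ determines all these spans, and so all $y_a$.

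The kernel has a basis $x^{\zeta_a}+\sum_r c_{ar}x^{\zeta_a-r}$, where $r\ge1$ is bounded in terms of $z,l$, and $\zeta_a-r\notin\{\zeta_1,\dots,\zeta_k\}$. For arbitrary $c_{ar}$, the Wronskian of such functions is a fixed monomial times $1+\sum_rw_rx^{-r}$. Here $w_r$ is a homogeneous polynomial of degree $r$, if $\deg c_{ar}=r$. Suppose that all $w_r$ vanish. Then the sum of the orders at $0$ of the space equals the sum of its degrees. In each class modulo $\Z$, the $j$-th smallest order is at most the $j$-th smallest degree, so all of these are equal. Thus the space is spanned by monomials, and all $c_{ar}$ vanish. The graded map $(c_{ar})\mapsto(w_r)$ is therefore finite. Since $g_1\cdots g_k$ does not depend on $s$, there are finitely many admissible solutions.

Part 3 holds because an isolated zero of a holomorphic system with equally many equations and unknowns persists under small perturbations.
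\end{proof}

\subsection{Nonincreasing weights}

Consider words in letters $\chi_a^{\pm}(x)$, of charge $\pm1$. Define the \emph{correlator} of a word by
\begin{equation}\label{corr}
\big\langle\chi_{a_1}^{\epsilon_1}(x_1)\cdots\chi_{a_r}^{\epsilon_r}(x_r)\big\rangle
=(-1)^{\#\{p<q\,\mid\,a_p>a_q\}}\prod_{p<q,\ a_p=a_q}(x_q-x_p)^{\epsilon_p\epsilon_q}.
\end{equation}
It is antisymmetric in the letters. Inside a correlator, $\xi_{ai}$ stands for $\chi_a^+(\alpha_i)$, and $e_{ba}(x)$ with $b>a$ stands for $\chi_a^-(x)\chi_b^+(x)$. Then $\langle v\rangle=\omega(v)$, and
\begin{equation}\label{corrPhi}
\Big\langle v_G\prod_{a,p}f_a(s_p^{(a)})\Big\rangle=\Delta\,\Phi(s).
\end{equation}
For the sign, order the currents by color. A current of color $a$ makes $m'_{a+1}$ inversions with $v_G$ modulo $2$, and two currents of the same color make one inversion.

\begin{lem}\label{offshell}
If $l_1\ge\dots\ge l_k$, then $\omega(v(s))=\Delta\,\Phi(s)$ identically in $s$ and $\alpha$.
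\end{lem}

\begin{proof}
Consider a correlator of a monomial and several lower triangular currents, of total $\gl_k$-weight $l$. View it as a function of the position $x$ of one current $e_{ba}(x)$. By \eqref{corr}, it is $O(x^{l_b-l_a-2})$ at infinity, so it tends to zero.

Its poles are at the positions of the letters $\chi_a^+$ and $\chi_b^-$. They are simple, since the current $e_{ab}$ does not occur. The residue is obtained by deleting $e_{ba}(x)$ and replacing $\chi_a^+$ by $\chi_b^+$, or $\chi_b^-$ by $-\chi_a^-$. This replacement acts on a column as $e_{ba}^{(i)}$ and on a current as $\operatorname{ad}e_{ba}$. Hence the partial fraction expansion in $x$ is recursion \eqref{rec}. By induction on the number of currents, the correlator equals the value of $\omega$ on the weight function. Now use \eqref{corrPhi}.
\end{proof}

\subsection{Proof of Proposition \ref{Gvalue}}

Write $\rho(s)=\omega(v(s))/(\Delta\Phi(s))$. We must show that $\rho(s)=C$. By Lemma~\ref{kernel}(3) and continuity, we may assume that $z_1,\dots,z_k$ are algebraically independent over $\mathbb Q$. Columns with $m_i=0$ play no role, and we discard them.

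\medskip
\emph{Step 1: all $m_i$ equal $1$.}
Take monic polynomials $q_a$ of degrees $l_a$. For $J\subset\{1,\dots,k\}$, define a monic polynomial $y_J$ of degree $\sum_{a\in J}l_a$ by
\[
\Wr(x^{z_a}q_a,\ a\in J)=\mathrm{const}\cdot x^{\sum_{a\in J}z_a-\binom{|J|}2}\,y_J .
\]
By Lemma~\ref{kernel}, our solution has the form $y_a=y_{\{a+1,\dots,k\}}$ for $a\ge1$, with $P_1=y_{\{1,\dots,k\}}$.

For generic $q_a$, the product of all $y_J$ has simple nonzero roots. To see this, let the roots of $q_1\cdots q_k$ have widely different absolute values. On the scale of a root $r$ of $q_a$, the function $x^{z_a}q_a$ is asymptotically proportional to $x^{w_a}(x-r)$, and the other $x^{z_b}q_b$ to $x^{w_b}$, where $w\in z+\Z^k$. So for $J\ni a$, the polynomial $y_J$ has a root asymptotic to
\[
r\prod_{b\in J\setminus\{a\}}\frac{w_a-w_b}{w_a-w_b+1}.
\]
These numbers are distinct and account for all the roots.

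By continuity in $s$ and $\alpha$, we may assume that the $q_a$ are generic in this sense. Fix $a$, and put
\[
y=y_a,\quad \tilde y=y_{\{a,a+2,\dots,k\}},\quad \kappa=z_a-z_{a+1},\quad d=l_a-l_{a+1},\quad \delta=\kappa+d=\zeta_a-\zeta_{a+1}.
\]
The Jacobi identity for Wronskians gives
\begin{equation}\label{QQ}
x(y\tilde y'-y'\tilde y)+\kappa y\tilde y=\delta Q_a .
\end{equation}
This implies \eqref{GBAE}, because $\delta x^{\kappa-1}Q_a/y^2=(x^\kappa\tilde y/y)'$ has no residues. Thus every ordering of the triples $(z_a,l_a,q_a)$ gives an admissible solution. Let $\tilde s$ be the solution obtained by transposing $a$ and $a+1$. It differs from $s$ only in that the roots $s_j$ of $y$ are replaced by the roots $\tilde s_j$ of $\tilde y$. We claim that for $d>0$,
\begin{equation}\label{swap}
\rho(\tilde s)=\rho(s)\prod_{r=1}^{d-1}(1-r/\delta).
\end{equation}
Every ordering is reached from a nonincreasing one by such transpositions, and $C$ changes by the same factor. So \eqref{swap} and Lemma~\ref{offshell} will finish Step 1.

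First we compare the two values of $\Phi$. The factors of $\Phi(s)$ involving color $a$ have the product $(-1)^{\bar l_a\bar l_{a+1}}\prod_jy'(s_j)/Q_a(s_j)$. By \eqref{QQ},
\[
\frac{y'(s_j)}{Q_a(s_j)}=-\frac{\delta}{s_j\tilde y(s_j)},\qquad
\frac{\tilde y'(\tilde s_j)}{Q_a(\tilde s_j)}=\frac{\delta}{\tilde s_j\,y(\tilde s_j)}.
\]
Since $\bar l_a-\bar l_{a+1}=l_{a+1}$, this gives
\begin{equation}\label{Phiratio}
\frac{\Phi(\tilde s)}{\Phi(s)}=(-1)^{dl_{a+1}}\,\delta^d\,\frac{\prod_js_j}{\prod_j\tilde s_j}.
\end{equation}

Next, let $e=e_{a,a+1}$ and $f=f_a$. Substitute $\xi_{bi}\mapsto\sum_{r=0}^{n-1}\alpha_i^r\theta_{br}$, with new anticommuting variables $\theta_{br}$. This substitution commutes with $\gl_k$. On vectors of weight $l$, the functional $\omega$ becomes the coefficient of $\prod_b\theta_{b0}\cdots\theta_{b,l_b-1}$. Since $l_a>l_{a+1}$, this monomial does not occur in the image of $f$. Under $e^d/d!$ it arises from just one monomial, namely the analogous one for the transposed weight $\tilde l$, and with sign $(-1)^{dl_{a+1}}$. Hence
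\begin{equation}\label{omsl2}
\omega(fw)=0\ \text{ if $fw$ has weight $l$},\qquad
\omega(e^dw/d!)=(-1)^{dl_{a+1}}\omega(w)\ \text{ if $w$ has weight $\tilde l$}.
\end{equation}

Finally, remove the currents of color $a$ first in \eqref{rec}. Let $\mathfrak u$ be the span of the lower triangular matrix units other than $f$. We get
\[
v(s)=\Theta\Big(\prod_jF(s_j)w_0\Big),\qquad v(\tilde s)=\Theta\Big(\prod_jF(\tilde s_j)w_0\Big).
\]
Here $\Theta\colon\mathfrak u\otimes\dots\otimes\mathfrak u\otimes\PP_{kn}\to\PP_{kn}$ is the weight function at the remaining coordinates, and $w_0$ is the tensor product of the remaining generators $f_b$ and $v_G$. The operator $F(x)$ is the sum of the actions of $f$ on these generators and on the columns, each divided by $x$ minus the corresponding position.

The subalgebra $\mathfrak u$ is stable under the $\mathfrak{sl}_2$ generated by $e,f$, so $\Theta$ commutes with this $\mathfrak{sl}_2$ by \eqref{rec}. The factors of $w_0$ at the roots of $Q_a$ are highest vectors of two-dimensional modules, and the other factors are invariant. Lemma~\ref{sl2} and \eqref{omsl2} now give
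\[
\omega(v(\tilde s))=(-1)^{dl_{a+1}}\,\delta(\delta-1)\cdots(\delta-d+1)\,\frac{\prod_js_j}{\prod_j\tilde s_j}\;\omega(v(s)).
\]
Together with \eqref{Phiratio}, this is \eqref{swap}.

\medskip
\emph{Step 2: arbitrary $m$.}
We use induction on $\sum_i(m_i-1)$. Suppose that $h=m_i\ge2$. Replace $m_i$ by $h-1$, and add a column with $m_{n+1}=1$ and $\alpha_{n+1}=\alpha_i+\varepsilon$. For $a=1,\dots,h-1$, add to $s$ a coordinate $\alpha_i+\varepsilon\sigma_a$ of color $a$. Call the resulting tuple $\hat s$.

Multiply the equations for the new coordinates by $\varepsilon$. The system is then holomorphic at $\varepsilon=0$, where it splits into the old equations for $s$ and the equations
\[
\frac1{\sigma_a-\sigma_{a-1}}+\frac1{\sigma_a-\sigma_{a+1}}=0,\qquad \sigma_0=1,\quad\sigma_h=0 .
\]
The latter have the unique solution $\sigma_a=1-a/h$. By Lemma~\ref{kernel}(2), the point $(s,\sigma)$ is an isolated solution. So it deforms to admissible solutions $\hat s$ for small $\varepsilon\ne0$, and $\rho(\hat s)=C$ by induction. It remains to show that $\rho(\hat s)\to\rho(s)$.

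Let $\pi$ be the algebra homomorphism that replaces $\xi_{a,n+1}$ by $\xi_{ai}$. The new functional \eqref{omega} tends to $\omega\circ\pi$. By \eqref{corrPhi}, the numerator and denominator of $\rho$ are both linear in $v_G$, so we may reorder the factors of $v_G$. Write the old and new monomials as $v'\xi_{1i}\cdots\xi_{hi}$ and $v'v''$, where $v''$ consists of the columns $i$ and $n+1$.

The weight function of the new currents applied to $v''$ alone is $\varepsilon^{1-h}w$, and their correlator with $v''$ is $\varepsilon^{1-h}c_0$. Here $w$ and $c_0\ne0$ depend only on $\sigma$. The weight of $w$ is $(1,\dots,1,0,\dots,0)$, so Lemma~\ref{offshell} gives $\pi(w)=c_0\,\xi_{1i}\cdots\xi_{hi}$.

Now compute $v(\hat s)$ by removing the new currents first. Only the terms in which they act on each other and on $v''$ reach the order $\varepsilon^{1-h}$. Thus the rational function $\varepsilon^{h-1}v(\hat s)$ of $s,\sigma,\varepsilon$ has no pole along $\varepsilon=0$, and is therefore regular at our point. At $\varepsilon=0$ the old currents act diagonally on the two columns, so $\pi$ maps the value of this function to $c_0v(s)$.

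Likewise, $\varepsilon^{h-1}$ times the new correlator \eqref{corrPhi} tends to $c_0$ times the old one. This follows from \eqref{corr}, because for every $a$ the letters $\chi_a^\pm$ near $\alpha_i$ have the same total charge as in $\xi_{1i}\cdots\xi_{hi}$. Hence $\rho(\hat s)\to\rho(s)$. \qed

\section{Triangular twist and XXX Bethe vectors}\label{s4}

In this section $z$ is arbitrary.

\subsection{Normalized Bethe vector}

\begin{lem}\label{regular}
The function $u(t)$ is regular in $(t,z,\alpha)$ wherever $t$ is admissible. If $t$ is an admissible solution, then $\bS^Au(t)=S_tu(t)$. Both statements remain true after adding a site of highest weight $0$.
\end{lem}

\begin{proof}
The only factors of $\Psi$ that can vanish at an admissible $t$ are $t_p+\zeta_a-1$ with $l_a<c_p$, and $t_p+\zeta_a$ with $l_a>c_p$. We show that they divide $\psi$, with any number of added sites.

Put $i=c_p$. Expand the matrix element in \eqref{B} into a sum of products, over the sites, of expressions
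\[
L_a(t_1)_{b_1b_1'}\cdots L_a(t_M)_{b_Mb_M'}
\]
applied to highest vectors. The multi-index $\mathbf b'$ of one site is the multi-index $\mathbf b$ of the next. An entry with indices $b,b'$ has the weight of $E_{b'b}$. Suppose that $b_q\ge i$ for all $q\ge p$. In a nonzero term we then have $b_q'\ge i$ for all $q\ge p$, since otherwise these factors would increase the sum of the first $i-1$ coordinates of a highest weight. The multi-index $\mathbf c$ has this property, so it holds at every site. At a site with $l_a<i$, the factors with $q\ge p$ therefore act as $\delta_{b_qb_q'}$. Hence $B$ has no pole along $t_p=1-\zeta_a$.

For $l_a>i$, use $L^{[1]}(t_1)\cdots L^{[M]}(t_M)R=RL^{[M]}(t_M)\cdots L^{[1]}(t_1)$. The same argument, starting from $\mathbf c^+$, shows that all indices with $q\le p$ are at most $i+1\le l_a$. The corresponding factors of $L_a$ act as $\delta_{b_qb_q'}(t_q+\zeta_a)/(t_q+\zeta_a-1)$. So $B$ vanishes along $t_p=-\zeta_a$. This proves regularity.

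Let $t$ be an admissible solution. If $\Psi(t)\ne0$, the eigenvector equation is Theorem~\ref{MTV}. In general, add $M$ auxiliary sites at distinct points $b_p$, with highest weights $(\varepsilon_p,\dots,\varepsilon_p,0,\dots,0)$ having $c_p$ entries $\varepsilon_p$. The ratio of the two sides of the equation for $t_q$ is multiplied by $\prod_{p:\,c_p=c_q}\big(1+\varepsilon_p/(t_q-b_p)\big)$. The Jacobian of these factors at $\varepsilon=0$ is a product of nonzero Cauchy determinants. So every $t'$ near $t$ is a solution for some $\varepsilon(t')$, and $\varepsilon(t')\to0$ as $t'\to t$.

Apply Theorem~\ref{MTV} to generic $t'$, divide by $\Psi(t')$, and let $t'\to t$. The limit is legitimate because the action in a Verma module is polynomial in the highest weight. Finally, project the auxiliary Verma modules, now of highest weight $0$, onto the trivial module.
\end{proof}

\subsection{Eigenvectors for a bidiagonal twist}

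Let $N_{ij}=\delta_{i+1,j}$ and $K=A(1+N)$. Write $m^*>m$ if $m^*-m$ is a nonzero sum of simple roots of $\gl_n$, and put $\PP_{>m}=\bigoplus_{m^*>m}\PP[l,m^*]$.

\begin{lem}\label{twist}
For an admissible solution $t$, there is a vector $\tilde u\in u(t)+\PP_{>m}$ such that $\bS^K\tilde u=S_t\tilde u$ and the coefficient of $v_X$ in $\tilde u$ equals $\prod_i\alpha_i^{\bar m_i}$.
\end{lem}

\begin{proof}
Define $\tilde u$ by \eqref{B} and \eqref{u}, with $L$ replaced by $(1+N)L$.

Add a site of highest weight $0$ at a point $b$. Identify its Verma module with the enveloping algebra of the strictly lower triangular matrices. Let $\ell_b$ be the character of this algebra with $\ell_b(E_{i+1,i})=-b$. Apply a word in the entries $\delta_{ij}+E_{ji}/(x-b)$, with any fixed arguments $x$, to the highest vector, and then apply $\ell_b$. By the Poincar\'e--Birkhoff--Witt theorem, the result tends to the product of the corresponding entries of $1+N$ as $b\to\infty$.

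Hence, for generic $t$, applying $\ell_b$ to $u(t)$ and $\bS^Au(t)$ of the extended chain and letting $b\to\infty$ gives $\tilde u$ and $\bS^K\tilde u$. After clearing the denominators containing $b$, these expressions are polynomials in $b$ whose coefficients are regular at admissible $t$. So the same limits hold at every admissible $t$. Lemma~\ref{regular} now gives $\bS^K\tilde u=S_t\tilde u$.

The covector $\langle\mathbf c|(1+N)^{\otimes M}$ is the sum of the covectors obtained by increasing some entries of $\mathbf c$ by one. The term $\langle\mathbf c|$ contributes $u(t)$. All other terms contribute vectors in $\PP_{>m}$, and only $\langle\mathbf c^+|$ contributes to $v_X$.

The operator $R$ maps $|\mathbf c^+\rangle$ to a combination of its permutations. Since $\mathbf c^+$ is nondecreasing and $L_{ij}v_X=0$ for $i>j$, applying the factors from right to left gives
\[
\langle\mathbf c^+|L^{[1]}(t_1)\cdots L^{[M]}(t_M)R|\mathbf c^+\rangle v_X
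=\langle\mathbf c^+|R|\mathbf c^+\rangle\prod_p\Lambda_{c_p+1}(t_p)\,v_X .
\]
The first tensor factor is touched only by the first $M-1$ factors of $R$. If one of them exchanges its entry with a larger entry, the later ones cannot restore it. By induction, $\langle\mathbf c^+|R|\mathbf c^+\rangle=\prod_{p<q}(t_q-t_p+\delta_{c_pc_q})$. Thus the coefficient of $v_X$ in $\tilde u$ is $\prod_p\alpha_{c_p}$.
\end{proof}

\begin{lem}\label{weight}
Assume {\rm(B)}. If $w\in\PP_{>m}$ and $\bS^Kw=S_tw$, then $w=0$.
\end{lem}

\begin{proof}
The difference $\bS^K-\bS^A$ strictly raises weights. So if $w\ne0$, a nonzero component $w'$ of minimal weight $m^*>m$ satisfies $\bS^Aw'=S_tw'$.

Let $\beta$ be one of the $\alpha_i$, and let $I=\{i_1<\dots<i_p\}$ be the set of indices with $\alpha_i=\beta$. Apply \eqref{SK} with twist $A$ to $\beta^xx^dw'$, $d\in\Z$, and expand at infinity. Each factor with $i\in I$, and each off-diagonal factor, lowers the power of $x$ by at least one. Hence the coefficient of $\beta^xx^{d-p}$ is $\beta^p\prod_{i\notin I}(\beta-\alpha_i)\,Z(d)w'$, where
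\[
Z(d)=\sum_{\sigma\in S_p}\sgn\sigma\prod_{r=1}^p\big((d-p+r)\delta_{r\sigma(r)}-E_{i_{\sigma(r)}i_r}\big).
\]
This is the Capelli determinant of the subalgebra $\gl_I$. It is central, and acts on the module of highest weight $\nu$ by $\prod_r(d-p+r-\nu_r)$.

The same computation for $S_t$, using \eqref{Y}, gives $Z(d)w'=\prod_r(d-p+r-m_{i_r})\,w'$. By (B), the weight $(m_{i_1},\dots,m_{i_p})$ is dominant, so $w'$ lies in the $\gl_I$-isotypic component with this highest weight. This holds for every $\beta$. Therefore $m^*\le m$, a contradiction.
\end{proof}

\begin{prop}\label{Xvalue}
Assume {\rm(B)}, and let $t$ be an admissible solution of \eqref{XBAE}. Then $u(t)\ne0$. If $\alpha_1,\dots,\alpha_n$ are distinct, then
\[
\omega(u(t))=\prod_{i<j}(\alpha_j-\alpha_i)^{m_j}.
\]
\end{prop}

\begin{proof}
If $u(t)=0$, the vector $\tilde u$ of Lemma~\ref{twist} is a nonzero element of $\PP_{>m}$, contrary to Lemma~\ref{weight}.

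Let the $\alpha_i$ be distinct. Put
\[
d_j=\prod_{r<j}(\alpha_j/\alpha_r-1),\qquad U_{ij}=d_j^{-1}\prod_{r<i}(\alpha_j/\alpha_r-1).
\]
The matrix $U$ is upper unitriangular, and $KU=UA$. So $Uu(t)$ belongs to $u(t)+\PP_{>m}$ and satisfies $\bS^KUu(t)=S_tUu(t)$. By Lemma~\ref{weight}, $Uu(t)=\tilde u$.

The matrix $U$ acts by $\xi_{aj}\mapsto\sum_iU_{ij}\xi_{ai}$. The product $d_jU_{ij}$ is a polynomial in $\alpha_j$ of degree $i-1$ with leading coefficient $\prod_{r<i}\alpha_r^{-1}$. By the Vandermonde formula, for $w\in\PP[l,m]$ the coefficient of $v_X$ in $Uw$ is
\[
\omega(w)\prod_jd_j^{-m_j}\prod_r\alpha_r^{-\sum_{j>r}l_j'}
=\omega(w)\prod_{i<j}(\alpha_j-\alpha_i)^{-m_j}\prod_r\alpha_r^{\bar m_r}.
\]
Take $w=u(t)$ and compare with Lemma~\ref{twist}.
\end{proof}

\section{Duality for Bethe vectors}\label{s5}

\subsection{Dual solutions}

We use the algebra of pseudo-difference operators of \cite[Section 5]{U}. Its elements are series $\sum C_{ij}x^iT^j$ with $i,j$ bounded above, and $Tx=(x+1)T$. Let $\tau$ be the homomorphism from differential operators with rational coefficients to this algebra given by $x\frac d{dx}\mapsto-x$, $x\mapsto T$. Rational functions are expanded at infinity. We call tuples $s$ and $t$ \emph{dual} if
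\begin{equation}\label{dual}
\Big(\tau(D_s)\prod_{a=1}^k(-x-\zeta_a)^{-1}\Big)\Big(S_t\prod_{i=1}^n(T-\alpha_i)^{-1}\Big)=1 .
\end{equation}
By \cite[Theorem 5.2]{U}, the fundamental operators $x^kD_V$ and $S_W$ of $V$ and $W=\mathfrak T_1(\mathfrak T_3(V))$ satisfy this relation in place of $D_s$ and $S_t$.

We need the results of \cite{U} in the following form. Here ``generic'' means outside countably many hypersurfaces.

\begin{thm}[\cite{U}]\label{Uv}
Let $z,\alpha$ be generic, and let $s$ be an admissible solution of \eqref{GBAE}. There is a tuple $t$ dual to $s$ such that $S_t$ annihilates functions $\alpha_i^xr_i(x)$, $i=1,\dots,n$, where $r_i$ is a polynomial of degree $m_i$. Their discrete Wronskian is proportional to $\gamma_1\cdots\gamma_n$. If $t$ is admissible, then it solves \eqref{XBAE}, and $v(s)$ lies on one line with all $w\in\PP[l,m]$ satisfying $\bS^Aw=S_tw$.
\end{thm}

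To match the notation, take $V=\ker D_s$, which by Lemma~\ref{kernel}(1) is a space of the kind considered in \cite[Sections 6.3 and 6.7]{U}. Our $\eta_i$ are the polynomials $y_i$ attached to $W$ in \cite[Section 6.5]{U}. When some $l_a$ or $m_i$ vanish, $W$ is constructed in \cite[Section 6.7]{U}, and the additional factors of the two operators cancel in \eqref{dual}. The equation $\bS^Aw=S_tw$ determines the eigenvalues of the dynamical Hamiltonians on $w$ by \cite[Proposition B.1]{MTV1}. They agree with those on $v(s)$ by \cite[Proposition 6.2, Theorems 6.12 and 6.17]{U}, and the joint eigenspaces are lines by \cite[Lemma 6.11]{U}.

\begin{lem}\label{conv}
Let $(z^\nu,\alpha^\nu)\to(z,\alpha)$, where $\alpha$ satisfies {\rm(B)}. Let $t^\nu$ and $t$ be tuples such that the coefficients of $S_{t^\nu}$ converge to those of $S_t$ for all but finitely many $x$. Then $\eta_i^\nu\to\eta_i$ for every $i$.
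\end{lem}

\begin{proof}
Pass to any subsequence along which suitable multiples of the $\eta_i^\nu$ converge to nonzero polynomials $\eta_i^*$, of degrees at most $\bar m_i$. It suffices to prove that $\eta_i^*$ is proportional to $\eta_i$. Define $\gamma_i^*$ and $Y_i^*$ from these polynomials. Then $S_t=(T-Y_1^*)\cdots(T-Y_n^*)$.

Suppose that $\eta_j^*$ is proportional to $\eta_j$ for $j\ge i$, which is true for $i=n$. Then $Y_j^*=Y_j$ for $j>i$. Cancelling these factors, we get
\[
(T-Y_1)\cdots(T-Y_i)\,\gamma_i^*=0 .
\]
The function $\gamma_i^*$ is $\alpha_i^x$ times a rational function of degree at most $m_i$.

Consider the action of $T-Y_j$ on $\alpha_i^x$ times a rational function of degree $d$. By \eqref{Y}, it preserves the degree if $\alpha_j\ne\alpha_i$. If $\alpha_j=\alpha_i$, it lowers the degree, by exactly one when $d\ne m_j$. So if $(T-Y_i)\gamma_i^*$ were nonzero, its degree would be less than $m_i$, and by (B) the remaining factors could not annihilate it. Hence $\gamma_i^*/\gamma_i$ is a periodic rational function, that is, a constant. Thus $\eta_{i-1}^*$ is proportional to $\eta_{i-1}$.
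\end{proof}

\subsection{Identity for Bethe vectors}

\begin{thm}\label{main}
Assume {\rm(A)} and {\rm(B)}. Let $s$ and $t$ be dual admissible solutions of \eqref{GBAE} and \eqref{XBAE}. Then $v(s)$ and $u(t)$ are nonzero, and
\begin{equation}\label{mainf}
u(t)=\frac{\prod_{i<j}(\alpha_j-\alpha_i)^{\max(m_j-m_i,0)}}{C\,\Phi(s)}\;v(s).
\end{equation}
In particular, $\psi(t)=\Psi(t)u(t)$ vanishes if and only if $\Psi(t)=0$.
\end{thm}

\begin{proof}
Choose generic parameters $(z^\nu,\alpha^\nu)\to(z,\alpha)$. Lemma~\ref{kernel}(3) gives admissible solutions $s^\nu\to s$. Let $t^\nu$ be the dual tuples from Theorem~\ref{Uv}.

The first factor in \eqref{dual} is a power series in $x^{-1},T^{-1}$ with constant term $1$, whose coefficients are polynomials in $s,z,\alpha$. The same is true of its inverse. Therefore the expansions at infinity of the coefficients of $S_{t^\nu}$ converge termwise to those of $S_t$. By Cramer's rule and Theorem~\ref{Uv}, the coefficients of $S_{t^\nu}$ become polynomials of bounded degree after multiplication by $\prod_a\prod_{i=1}^{l_a}(x+\zeta_a^\nu-i)$. So they converge for all but finitely many $x$.

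By Lemma~\ref{conv}, we have $t^\nu\to t$ after reordering the coordinates within each color. For large $\nu$ the tuple $t^\nu$ is thus admissible, and hence a solution. By Theorem~\ref{Uv} and Lemma~\ref{regular}, the vectors $u(t^\nu)$ and $v(s^\nu)$ lie on one line. Propositions~\ref{Gvalue} and~\ref{Xvalue} give the values of $\omega$ on them, and both values are nonzero. Their ratio gives \eqref{mainf} for $s^\nu,t^\nu$.

Both sides of \eqref{mainf} are continuous at $(s,t,z,\alpha)$, so the identity holds in the limit. Finally, $u(t)\ne0$ by Proposition~\ref{Xvalue}, and therefore $v(s)\ne0$.
\end{proof}

\begin{exmp}
Let $k=n=2$ and $l=m=(1,1)$. Each model has one Bethe root, and
\[
v(s)=\frac{\xi_{11}\xi_{22}}{s-\alpha_2}-\frac{\xi_{12}\xi_{21}}{s-\alpha_1},\qquad
\psi(t)=(t+z_1)\,\xi_{11}\xi_{22}+(t+z_2+1)\,\xi_{12}\xi_{21}.
\]
Dual solutions satisfy $t+z_1=-s/(s-\alpha_2)$ and $t+z_2=\alpha_1/(s-\alpha_1)$, so $\psi(t)=-s\,v(s)$. This agrees with \eqref{mainf}, since $\Phi(s)=1/\big((s-\alpha_1)(s-\alpha_2)\big)$ and $\Psi(t)=(t+z_1)(t+z_2)/\alpha_1=-s\,\Phi(s)$.
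\end{exmp}

\subsection{Spaces with arbitrary data}

Let $V$ be a space of quasi-polynomials of dimension $k$ with arbitrary data in the sense of \cite[Section 3.1]{U}. The data consist of numbers $\check z_r$, distinct modulo $\Z$, with partitions $\lambda^{(r)}$, and of distinct nonzero numbers $\check\alpha_j$ with partitions $\mu^{(j)}$. If $\lambda^{(r)}$ has $k_r$ parts, then $V$ has orders $\check z_r+k_r-b$ at $0$ and degrees $\check z_r+k_r-b+\lambda^{(r)}_b$, $b=1,\dots,k_r$. Its nonzero singular points are the $\check\alpha_j$, with exponents $k-a+\mu^{(j)}_a$. The space $W=\mathfrak T_1(\mathfrak T_3(V))$ has dimension $n=\sum_j\mu^{(j)}_1$.

Introduce one pair $(z_a,l_a)$ for each row of each $\lambda^{(r)}$, and one pair $(\alpha_i,m_i)$ for each column of each $\mu^{(j)}$:
\[
(z_a,l_a)=\big(\check z_r+k_r-b,\ \lambda^{(r)}_b\big),\qquad
(\alpha_i,m_i)=\big(\check\alpha_j,\ (\mu^{(j)})'_b\big).
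\]
List them in any order in which $b$ increases for fixed $r$ or $j$. Then (A) and (B) hold.

Let $D_V$ and $S_W$ be the monic operators of orders $k$ and $n$ annihilating $V$ and $W$. Call $V$ \emph{admissible} if $x^kD_V=D_s$ for an admissible solution $s$. Call $W$ \emph{admissible} if $S_W=S_t$ for an admissible solution $t$. By Lemmas~\ref{kernel}(2) and~\ref{conv}, these solutions are unique up to permutations within colors. Put $v_V=v(s)$ and $v_W=\psi(t)$.

For one-row $\lambda^{(r)}$ and one-column $\mu^{(j)}$, this includes the admissible spaces and the Bethe vectors of \cite{U}. In general, the currents act diagonally on columns with equal $\alpha_i$. So $v_V$ is the usual Bethe vector in the tensor product of the irreducible $\gl_k$-modules of highest weights $\mu^{(j)}$, realized inside $\PP_{kn}$.

\begin{cor}\label{spaces}
Let $V$ be a space of quasi-polynomials with arbitrary data, and let $W=\mathfrak T_1(\mathfrak T_3(V))$. If $V$ and $W$ are admissible, then $v_V\ne0$ and formula \eqref{intro} holds.
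\end{cor}

\begin{proof}
By \cite[Theorem 5.2]{U}, the solutions $s$ and $t$ satisfy \eqref{dual}. Apply Theorem~\ref{main}.
\end{proof}

\appendix
\section{An identity for $\mathfrak{sl}_2$ Bethe vectors}\label{app}

Let $Q,y,\tilde y$ be monic polynomials of degrees $2M+d$, $M$, $M+d$, where $d>0$. Assume that their roots $b_r$, $s_j$, $\tilde s_j$ are all distinct and nonzero, and that
\begin{equation}\label{QQ2}
x(y\tilde y'-y'\tilde y)+\kappa y\tilde y=\delta Q,\qquad \delta=\kappa+d\ne0 .
\end{equation}
Let $e,f$ be the standard generators of $\mathfrak{sl}_2$ acting on $(\C^2)^{\otimes(2M+d)}$. Let $w_0$ be the product of highest vectors, and put $F(x)=\sum_rf^{(r)}/(x-b_r)$.

\begin{lem}\label{sl2}
Modulo the image of $f$,
\[
\frac{e^d}{d!}\prod_j\tilde s_jF(\tilde s_j)\,w_0\equiv\delta(\delta-1)\cdots(\delta-d+1)\prod_js_jF(s_j)\,w_0 .
\]
\end{lem}

\begin{proof}
Put $G(x)=xF(x)$. For $J\subset\{1,\dots,M+d\}$, let $G_J=\prod_{j\in J}G(\tilde s_j)$, and set $w_p=\sum_{|J|=p}G_Jw_0$.

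The $f^{(r)}$ commute and square to zero. So for $p\ge1$, the function $G(x)^p$ has only simple poles. It vanishes at $0$ and equals $f^p$ at infinity. Hence $G(x)^p=\sum_rC_r\,x/(x-b_r)$ with $\sum_rC_r=f^p$. By \eqref{QQ2},
\[
\sum_j\frac{\tilde s_j}{\tilde s_j-b_r}-\sum_j\frac{s_j}{s_j-b_r}
=d-b_r\Big(\frac{\tilde y'}{\tilde y}-\frac{y'}y\Big)(b_r)=\delta .
\]
Therefore $\sum_jG(\tilde s_j)^p-\sum_jG(s_j)^p=\delta f^p$. By Newton's identities, the elementary symmetric functions of the two families agree modulo $f$. In particular,
\begin{equation}\label{wM}
w_M\equiv\prod_jG(s_j)\,w_0 .
\end{equation}

The $\mathfrak{sl}_2$ commutation relations give
\[
e\,G_Jw_0=\sum_{j\in J}\tilde s_j\Big(\frac{Q'}{Q}(\tilde s_j)-\sum_{i\in J\setminus\{j\}}\frac2{\tilde s_j-\tilde s_i}\Big)G_{J\setminus\{j\}}w_0 .
\]
By \eqref{QQ2}, the function $\delta x^{-\kappa-1}Q/\tilde y^2=-(x^{-\kappa}y/\tilde y)'$ has no residue at $\tilde s_j$. This means that
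\[
\tilde s_j\Big(\frac{Q'}{Q}(\tilde s_j)-\sum_{i\ne j}\frac2{\tilde s_j-\tilde s_i}\Big)=\kappa+1 .
\]
Let $|J|=p-1$, and let $I$ be the complement of $J$, of size $r=M+d-p+1$. In the resulting expression for $ew_p$, the coefficient of $G_Jw_0$ is
\[
\sum_{j\in I}\Big(\kappa+1+\sum_{i\in I\setminus\{j\}}\frac{2\tilde s_j}{\tilde s_j-\tilde s_i}\Big)=r(\kappa+r).
\]
Thus $ew_p=r(\kappa+r)w_{p-1}$, and $e^dw_{M+d}=d!\,(\kappa+1)\cdots(\kappa+d)\,w_M$. Together with \eqref{wM}, this gives the lemma.
\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{BM} Belkale P., Mukhopadhyay S., Conformal blocks and cohomology in genus 0, arXiv:1205.3199.

\bibitem{BS} Belliard S., Slavnov N.A., A note on $\gl_2$-invariant Bethe vectors, arXiv:1802.07576.

\bibitem{CVD} Claeys P.W., Van Neck D., De Baerdemacker S., Inner products in integrable Richardson--Gaudin models, \textit{SciPost Phys.} \textbf{3} (2017), 028, arXiv:1706.05511.

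\bibitem{FFR} Feigin B., Frenkel E., Reshetikhin N., Gaudin model, Bethe ansatz and critical level, \textit{Comm. Math. Phys.} \textbf{166} (1994), 27--62.

\bibitem{FRU} Feigin B., Rybnikov L., Uvarov F., $(\gl_n,\gl_m)$-duality and Olshanski homomorphism, arXiv:2602.18275.

\bibitem{MTV1} Mukhin E., Tarasov V., Varchenko A., Bethe eigenvectors of higher transfer matrices, \textit{J.~Stat. Mech. Theory Exp.} \textbf{2006} (2006), P08002, arXiv:math.QA/0605015.

\bibitem{MTV2} Mukhin E., Tarasov V., Varchenko A., Bispectral and $(\gl_N,\gl_M)$ dualities, \textit{Funct. Anal. Other Math.} \textbf{1} (2006), 47--69, arXiv:math.QA/0510364.

\bibitem{MTV3} Mukhin E., Tarasov V., Varchenko A., Bispectral and $(\gl_N,\gl_M)$ dualities, discrete versus differential, \textit{Adv. Math.} \textbf{218} (2008), 216--265, arXiv:math.QA/0605172.

\bibitem{MV} Mukhin E., Varchenko A., Quasi-polynomials and the Bethe ansatz, \textit{Geom. Topol. Monogr.} \textbf{13} (2008), 385--420, arXiv:math.QA/0604048.

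\bibitem{RV} Rim\'anyi R., Varchenko A., Conformal blocks in the tensor product of vector representations and localization formulas, arXiv:0911.3253.

\bibitem{RyV} Ryan P., Volin D., Separated variables and wave functions for rational $\gl(N)$ spin chains in the companion twist frame, \textit{J.~Math. Phys.} \textbf{60} (2019), 032701.

\bibitem{SV} Schechtman V., Varchenko A., Arrangements of hyperplanes and Lie algebra homology, \textit{Invent. Math.} \textbf{106} (1991), 139--194.

\bibitem{TU} Tarasov V., Uvarov F., Duality for Bethe algebras acting on polynomials in anticommuting variables, \textit{Lett. Math. Phys.} \textbf{110} (2020), 3375--3400, arXiv:1907.02117.

\bibitem{U} Uvarov F., Difference operators and duality for trigonometric Gaudin and dynamical Hamiltonians, \textit{SIGMA} \textbf{18} (2022), 081, arXiv:2202.06405.

\bibitem{V} Varchenko A., Quantum integrable model of an arrangement of hyperplanes, \textit{SIGMA} \textbf{7} (2011), 032.

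\end{thebibliography}
\end{document}
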